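\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\BB}{\mathbf B}
\newcommand{\KK}{\mathbf K}
\newcommand{\dd}{\mathbf d}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\hU}{\widehat U}
\newcommand{\tp}{\tilde\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Perfect double canonical bases}
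\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Greenstein conjectured that their double canonical bases of a
quantized enveloping algebra and of its Heisenberg quotient are perfect for the
adjoint action. We prove this for all semisimple Lie algebras and disprove it in
general. With the Berenstein--Kazhdan normalization, these bases are perfect in
finite type and in no other type. The obstruction lies in the multipliers used
in their construction. Removing the multipliers, we obtain for every
symmetrizable Kac--Moody algebra a perfect basis with an explicit crystal, which
is compatible with the filtered mock Peter--Weyl components.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

This paper describes the adjoint action of a quantized enveloping algebra on the
double canonical basis of Berenstein and Greenstein \cite{BG}. The case of
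$\mathfrak{sl}_2$ shows what to expect. Put $C=FE-qK_+-q^{-1}K_-$ and
$\la a\ra_q=q^a-q^{-a}$. The operator $u\mapsto[E,u]K_+^{-1}$ sends $K_+^aF$ to a
non-zero multiple of the following combination of three basis elements:
\begin{equation}\label{eq:sl2}
\la a+1\ra_qK_+^a+\la a\ra_qK_+^{a-1}C+\la a-1\ra_qK_+^{a-1}K_-.
\end{equation}
They come from the three summands of $F=(qK_++C+q^{-1}K_-)E^{-1}$, each of which
$q$-commutes with $E$. We will see that a decomposition of this kind controls
the adjoint action in all types.

We follow the conventions of \cite{BG}. Let $\g$ be a Kac--Moody algebra with
Cartan matrix $(a_{ij})_{i,j\in I}$, symmetrized by positive integers $d_i$, and
let $q_i=q^{d_i}$. We work over $\kk=\overline\QQ(q^{1/2})$, where
$\overline\QQ\subset\mathbb C$. The algebra $U=U_q(\tilde\g)$ has generators
$E_i$, $F_i$ and pairwise commuting $K_{\pm i}$, subject to the quantum Serre
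relations and
\[
[E_i,F_j]=\delta_{ij}(q_i^{-1}-q_i)(K_{+i}-K_{-i}),\quad
K_{\pm i}E_j=q_i^{\pm a_{ij}}E_jK_{\pm i},\quad
K_{\pm i}F_j=q_i^{\mp a_{ij}}F_jK_{\pm i}.
\]
Its Heisenberg quotient is $\HH=U/\la K_{-i}:i\in I\ra$. Let
$\Gamma=\bigoplus_i\ZZ_{\ge0}\alpha_i$. Both algebras are graded by
$\Gamma\oplus\Gamma$, with $F_i$, $E_i$, $K_{\pm i}$ of degrees $(\alpha_i,0)$,
$(0,\alpha_i)$, $(\alpha_i,\alpha_i)$. For $u$ of degree $(\nu_-,\nu_+)$ set
\[
w_i(u)=\alpha_i^\vee(\nu_+-\nu_-),\qquad
K_{\pm i}\diamond u=q_i^{\mp w_i(u)/2}K_{\pm i}u .
\]
The monomials $K_{\alpha_-,\alpha_+}$ in the $K_{-i}=K_{\alpha_i,0}$ and
$K_{+i}=K_{0,\alpha_i}$ form a monoid $\KK$. Let $\widehat\KK$ be its group of
fractions, let $\hU=U[\KK^{-1}]$, and let $\widehat\HH$ be $\HH$ with the $K_{+i}$
inverted. The adjoint action on $\hU$ and $\widehat\HH$ is given by
\[
e_i(u)=[E_i,u]K_{+i}^{-1},\qquad f_i(u)=F_iu-q_i^{-w_i(u)}uF_i .
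\]
We use three anti-involutions. The bar involution is $\overline\QQ$-linear,
inverts $q^{1/2}$ and fixes the generators. The $\kk$-linear maps ${}^t$ and
${}^*$ interchange $E_i\leftrightarrow F_i$ and $K_{+i}\leftrightarrow K_{-i}$,
respectively, and fix the other generators.

Let $\BB_+$ and $\BB_-=\BB_+^t$ be the dual canonical bases of the subalgebras
$U^+=\la E_i\ra$ and $U^-=\la F_i\ra$, and write $|b|\in\Gamma$ for the degree in
$U^\pm$. Main Theorems 1.3 and 1.5 of \cite{BG} attach to $b_\pm\in\BB_\pm$
bar-invariant elements $b_-\circ b_+\in\HH$ and $b_-\bullet b_+\in U$. Their
leading term is $\dd_{b_-,b_+}b_-b_+$, where the \emph{multiplier}
$\dd_{b_-,b_+}\in\ZZ[q+q^{-1}]$ clears the denominators in the commutation
relations. For
\[
\beta=(K,b_-,b_+)\in\mathscr B:=\widehat\KK\times\BB_-\times\BB_+,\qquad
K=K_{\alpha_-,\alpha_+},
\]
put $D_\beta=K\diamond(b_-\bullet b_+)$. The $D_\beta$ form the double canonical
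basis of $\hU$. The images $K\diamond(b_-\circ b_+)$ of those with $\alpha_-=0$
form the double canonical basis of $\widehat\HH$.

\begin{definition}
Let $e$ be an endomorphism of a vector space $V$. A basis of $V$ is \emph{weakly
perfect} for $e$ if there is a function $\xi:V\setminus\{0\}\to\ZZ$ with two
properties. First, $\xi(eu)=\xi(u)-1$ whenever $eu\ne0$. Second, for each basis
element $b\notin\ker e$, the expansion of $eb$ contains a basis element $b'$ with
$\xi(b')=\xi(b)-1$, and $\xi$ is smaller on all its other terms. The basis is
\emph{perfect} for $e$ if $\xi$ can be chosen so that, in addition, $\xi$
vanishes on $\ker e$ and $b\mapsto b'$ is injective. A basis of $\hU$ or
$\widehat\HH$ is (weakly) perfect if it is so for all $e_i$ and $f_i$.
\end{definition}

The weak notion is \cite[Definition 1.23]{BG}. It was introduced as an extension
of \cite[Definition 5.30]{BK}, and the two additional requirements make it agree
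with the latter when $e$ is locally nilpotent. Conjecture 1.24 of \cite{BG}
predicts that both double canonical bases are weakly perfect for every $\g$. Our
first result settles it.

\begin{maintheorem}\label{thm:class}
The following conditions on a symmetrizable Kac--Moody algebra $\g$ are
equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\g$ is finite dimensional, that is, semisimple.
\item The double canonical basis of $\hU$ is perfect.
\item The double canonical basis of $\widehat\HH$ is perfect.
\end{enumerate}
Moreover, there is a $\g$ of rank $3$ for which the double canonical basis of
$\widehat\HH$ is not even weakly perfect.
\end{maintheorem}

The proof is completed in Section~\ref{sec:infinite}. It shows that the
multipliers cause the failure, and the conjecture becomes true in all types once
they are removed. To state this, let $R_+\subset\overline\QQ(q)$ be the ring of
functions whose finite poles all lie in the open upper half-plane. Let
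$\jmath:\HH\to U$ be the linear map that fixes the ordered products
$K_{0,\alpha}xy$, $x\in U^+$, $y\in U^-$, and put
$N_\beta=K\diamond\jmath(b_-b_+)$.

The crystal structure of $\BB_\pm$ is given by functions $\ell_i\ge0$ and
bijections $\tp_i:\{\ell_i=n+1\}\to\{\ell_i=n\}$; see \S\ref{ss:halves}. Define
$w_i(\beta)=\alpha_i^\vee(|b_+|-|b_-|)$ and
\begin{gather*}
\varepsilon_i(\beta)=\tfrac12\alpha_i^\vee(\alpha_+-\alpha_--|b_+|)
+\max(\ell_i(b_-),\ell_i(b_+)),\qquad
\varphi_i(\beta)=\varepsilon_i(\beta)+w_i(\beta),\\
\tilde e_i\beta=
\begin{cases}
(K,\tp_ib_-,b_+),&\ell_i(b_-)>\ell_i(b_+),\\
(KK_{+i}^{-1},b_-,\tp_i^{-1}b_+),&\ell_i(b_-)\le\ell_i(b_+).
\end{cases}
\end{gather*}
The map $\tilde e_i$ is a permutation of $\mathscr B$. Denote its inverse by
$\tilde f_i$.

\begin{maintheorem}\label{thm:main}
Let $\g$ be any symmetrizable Kac--Moody algebra.
\begin{enumerate}[{\rm(a)}]
\item For each $\beta\in\mathscr B$ there is exactly one bar-invariant element
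$G_\beta\in N_\beta+\sum_{\beta'}qR_+N_{\beta'}$. These elements form a basis of
$\hU$. If $\g$ is semisimple, then $G_\beta=D_\beta$.
\item For all $i\in I$ and $\beta\in\mathscr B$,
\begin{align*}
e_i(G_\beta)&\in-q_i^{1+w_i(\beta)/2}\la\varepsilon_i(\beta)\ra_{q_i}
G_{\tilde e_i\beta}+\sum_{\varepsilon_i(\beta')<\varepsilon_i(\beta)-1}\kk G_{\beta'},\\
f_i(G_\beta)&\in q_i^{-w_i(\beta)/2}\la\varphi_i(\beta)\ra_{q_i}
G_{\tilde f_i\beta}+\sum_{\varphi_i(\beta')<\varphi_i(\beta)-1}\kk G_{\beta'}.
\end{align*}
\item The basis $\{G_\beta\}$ is perfect, and the images of the $G_\beta$ with
$\alpha_-=0$ form a perfect basis of $\widehat\HH$.
\item Replacing each $G_\beta$ by the mean of its finite
$\operatorname{Gal}(\overline\QQ/\QQ)$-orbit gives a bar-invariant basis that is
defined over $\QQ(q^{1/2})$ and satisfies {\rm(b)} and {\rm(c)}.
\end{enumerate}
\end{maintheorem}

Part (a) is proved in Section~\ref{sec:basis} and the other parts in
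Section~\ref{sec:conj}.

\begin{remark}
For $\mathfrak{sl}_2$, part (b) is contained in \cite[\S4.2]{BG}. Part (c) does
not follow from it, because the displayed coefficient can vanish while
$e_i(G_\beta)\ne0$; take $a=-1$ in \eqref{eq:sl2}. Our function $\xi$ equals
$\varepsilon_i$ on the basis elements killed by a power of $e_i$. On the others
it selects a different leading term.
\end{remark}

The theorem and its proof are unchanged if we adjoin elements $K_{0,2\mu}$, with
$\mu$ in a weight lattice of $\g$, to $\hU$ and $\widehat\KK$. We do so in the
next statement. It extends to all $\g$ the compatibility with Joseph's mock
Peter--Weyl components \cite{J} that is noted for $\mathfrak{sl}_2$ in the
introduction of \cite{BG}. Put $\lambda(\beta)=\frac12(\alpha_+-\alpha_-+|b_+|)$,
and call $\beta$ \emph{integrable} if for every $i$ the number
$\alpha_i^\vee(\lambda(\beta))$ is an integer not less than $\ell_i(b_-^*)$ and
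$\ell_i(b_+^*)$.

\begin{corollary}\label{cor:PW}
The $G_\beta$ with $\beta$ integrable span the largest integrable submodule for
the adjoint action. For a dominant weight $\mu$, those among them with
$\alpha_-\in\Gamma$ and $\lambda(\beta)=\mu-\alpha_-$ form a basis of
\[
\bigoplus_{\alpha\in\Gamma,\ \mu-\alpha\text{ dominant}}
K_{\alpha,\alpha}\,(\ad U_q(\g))(K_{0,2(\mu-\alpha)}).
\]
\end{corollary}

Along the way we obtain \cite[Conjecture 1.11]{BG} in all types.

\begin{theorem}\label{thm:star}
For every symmetrizable $\g$ and all $b_\pm\in\BB_\pm$,
$(b_-\bullet b_+)^*=b_-^*\bullet b_+^*$.
\end{theorem}

The closest earlier results concern finite type. Lu and Pan \cite{LP} identified
the double canonical basis with Qin's basis \cite{Q} in types ADE. Chen, Lu, Pan,
Ruan and Wang \cite{CLPRW} proved its invariance under ${}^*$ and under the braid
group in all finite types. We take from \cite{CLPRW} the idea of replacing the
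two steps of \cite{BG} by one application of Lusztig's Lemma to a symmetric
standard basis; Theorem~\ref{thm:star} results from carrying the multipliers
through that argument. To our knowledge, perfectness was open beyond
$\mathfrak{sl}_2$.

The formula for $\tilde e_i$ is a form of Kashiwara's tensor product rule;
compare the extended crystal of \cite{KP}. Proposition~\ref{prop:lead} is an
analogue for $\hU$ of the rule for multiplying $\BB_+$ by $E_i$
\cite[\S3.2]{Le}, and the degrees used in it are modeled on the invariants
$\Lambda$ of \cite{KKKO}. No positivity or categorification enters the proofs. We
do not determine for which infinite types the bases of \cite{BG} are weakly
perfect.

\section{Lusztig's Lemma with poles and proofs of Theorems
\ref{thm:main}(a) and \ref{thm:star}}\label{sec:basis}

\subsection{Quasi-derivations and the bilinear form}\label{ss:halves}
For $s=(s_+,s_-)\in\{0,1\}^2$ define $U_s$ and $\hU_s$ like $U$ and $\hU$, with
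$s_+K_{+i}-s_-K_{-i}$ in place of $K_{+i}-K_{-i}$. These algebras have the usual
triangular decompositions \cite[\S2.2]{BG}. We have $U=U_{(1,1)}$, and $\HH$ is
the subalgebra of $U_{(1,0)}$ generated by $U^\pm$ and the $K_{+i}$. The bar
involution and ${}^t$ act on each $\hU_s$, while ${}^*$ interchanges $s_+$
and $s_-$.

The quasi-derivations $\partial_i$ and $\partial_i^{op}=*\,\partial_i\,*$ of $U^+$
are determined by $\partial_iE_j=\delta_{ij}$ and
$\partial_i(xx')=q_i^{w_i(x')/2}\partial_i(x)x'+q_i^{-w_i(x)/2}x\partial_i(x')$.
We transport them, and all related notation, to $U^-$ by ${}^t$. By
\cite[\S3.5]{BG} they commute with the bar involution,
$\partial_i\partial_j^{op}=\partial_j^{op}\partial_i$, and for $x\in U^+$,
$y\in U^-$
\begin{equation}\label{eq:comm}
\begin{aligned}
{}[F_i,x]&=(q_i-q_i^{-1})(s_+K_{+i}\diamond\partial_ix-s_-K_{-i}\diamond\partial_i^{op}x),\\
[y,E_i]&=(q_i-q_i^{-1})(s_+K_{+i}\diamond\partial_iy-s_-K_{-i}\diamond\partial_i^{op}y).
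\end{aligned}
\end{equation}
For $b\in\BB_\pm$ let $\ell_i(b)=\max\{n:\partial_i^nb\ne0\}$, and write
$(n)_q=\la n\ra_q/\la1\ra_q$. Then $\partial_ib$ is
$(\ell_i(b))_{q_i}\tp_ib$ plus a $\ZZ[q^{\pm1}]$-combination of basis elements
with $\ell_i<\ell_i(b)-1$. By \cite[Proposition 5.8]{BG}, for
$x\in\BB_+\cap\ker\partial_i$,
\begin{equation}\label{eq:string}
x_{[n]}:=q_i^{-nw_i(x)/2}E_i^nx\in\tp_i^{-n}x+\sum_{\ell_i(b)<n}q\ZZ[q]\,b .
\end{equation}
In particular $U^+=\bigoplus_nE_i^n\ker\partial_i$.

Put $\alpha_i\cdot\alpha_j=d_ia_{ij}$, let $\eta$ be the additive function with
$\eta(\alpha_i)=d_i$, and let
$\mathsf n(\nu)=\frac14\nu\cdot\nu+\frac12\eta(\nu)$. There is a non-degenerate
symmetric form on $U^+$ with $(1,1)=1$ and
\[
(x,E_ix')=\la1\ra_{q_i}(\partial_ix,x'),\qquad
(x,x'E_i)=\la1\ra_{q_i}(\partial_i^{op}x,x').
\]
In degree $\nu$ it is $\pm q^{\mathsf n(\nu)}$ times Lusztig's form
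\cite[1.2.3]{L}, taken with parameter $q^{-1}$ and generators
$\theta_i=E_i/\la1\ra_{q_i}$. The basis $\BB_+$ is dual to the canonical basis.
So, for $b,b'\in\BB_+$ of degree $\nu$, the functions
$g(b,b'):=q^{\mathsf n(\nu)}(b,b')\in\QQ(q)$ are, up to sign, the entries of the
inverse Gram matrix of the canonical basis for Lusztig's form. We have
\begin{equation}\label{eq:orth}
g(b,b')\in\pm\delta_{b,b'}+q\ZZ[[q]],\qquad
\overline{(b,b')}=\pm(b,b'^{\,*}).
\end{equation}
The first property is \cite[Theorem 14.2.3]{L}. The second follows from the
defining recursion.

Order $\mathscr B$ by declaring $(K',b'_-,b'_+)\succ(K,b_-,b_+)$ if $K'b'_-b'_+$
and $Kb_-b_+$ have the same degree and $K'K^{-1}\in\KK\setminus\{1\}$. Only
finitely many indices lie above a given one. In $\hU$,
\begin{equation}\label{eq:straight}
K\diamond(b_+b_-)=K\diamond(b_-b_+)+\sum_{\beta'\succ\beta}
c_{\beta\beta'}\,K'\diamond(b'_-b'_+).
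\end{equation}
If $K'K^{-1}=K_{\nu_-,\nu_+}$, then $c_{\beta\beta'}$ is a
$\ZZ[q^{\pm1}]$-combination of products of a value of $g$ in degree $\nu_-$ and a
value of $g$ in degree $\nu_+$ \cite[proof of Proposition 3.13]{BG}. In $\hU_s$
one omits the terms with $\nu_\pm\ne0$ when $s_\pm=0$.

The multiplier $\dd_\beta=\dd_{b_-,b_+}$ is defined recursively as the monic
element of $\ZZ[q+q^{-1}]$ of least degree with
$\dd_\beta c_{\beta\beta'}\in\ZZ[q^{\pm1}]\dd_{\beta'}$ for all $\beta'\succ\beta$.
By \eqref{eq:comm}, the coefficient of $K_{|b|,0}$ in the expansion of $b\,b^t$
is $g(b,b)$ up to a sign and a power of $q$. Therefore
\begin{equation}\label{eq:clear}
\dd_{b^t,b}\,g(b,b)\in\ZZ[q^{\pm1}],\qquad b\in\BB_+ .
\end{equation}

Let $R\subset\overline\QQ(q)$ be the ring of functions without poles in
$\mathbb R\setminus\{0\}$. The next fact is implicit in
\cite[Proposition 3.13]{BG}. We include a proof because the points $q=\pm1$
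matter here.

\begin{lemma}\label{lem:poles}
All $g(b,b')$, and hence all $c_{\beta\beta'}$, belong to $R$.
\end{lemma}
\begin{proof}
Their non-zero finite poles are roots of unity \cite[Proposition 3.9]{BG}, so we
have to exclude $q=\pm1$.

Let $\mathcal O$ be the local ring of $\QQ[q^{1/2}]$ at $q^{1/2}=1$, and let
$\mathbf f$ be the $\mathcal O$-algebra generated by the $\theta_i$. Since
$(\BB_+,\mathbf f)\subset\mathcal O$, regularity at $1$ follows if
$b\in(q-1)\mathbf f$ for all $b\in\BB_+\setminus\{1\}$. This is clear for
$b=E_i$. Take a counterexample $b$ of least height, and choose $k\ge0$ with
$x=(q-1)^kb\in\mathbf f\setminus(q-1)\mathbf f$. All $\partial_ix$ and
$\partial_i^{op}x$ lie in $(q-1)\mathbf f$.

At $q=1$ the algebra $\mathbf f$ specializes to $U(\mathfrak n_+)$, and simple
integrable highest weight modules specialize to simple $\g$-modules $V(\lambda)$
\cite[\S33.1]{L}. By \eqref{eq:comm}, the specialization of $x$ commutes with
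$\mathfrak n_-$ on $V(\lambda)$. It kills the highest weight vector, so it kills
$V(\lambda)$. For large $\lambda$, however, $U(\mathfrak n_+)_{|b|}$ pairs
perfectly with $V(\lambda)_{\lambda-|b|}$. So $x$ specializes to zero, a
contradiction.

Now order $I$, and for a word $\mathbf i=(i_1,\dots,i_n)$ put
$p(\mathbf i)=\sum_{k<l,\ i_k>i_l}\alpha_{i_k}\cdot\alpha_{i_l}$. The substitution
$q\mapsto-q$ multiplies Lusztig's pairing of $\theta_{\mathbf i}$ and
$\theta_{\mathbf j}$ by $(-1)^{p(\mathbf i)+p(\mathbf j)}$. So the non-zero
elementary divisors of the Gram matrix of all words of a given degree have the
same orders at $-1$ as at $1$. Locally at either point the words span the same
lattice as the canonical basis. Regularity of the inverse Gram matrix of that
basis means that all these orders are $\le0$. It therefore holds at $-1$ as well.
\end{proof}

\subsection{The standard basis}
Let $\jmath:\hU_{(s_+,0)}\to\hU_s$ be the linear bijection fixing all products
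$Kxy$ with $K\in\widehat\KK$, $x\in U^+$, $y\in U^-$. It commutes with left
multiplication by $U^+$, right multiplication by $U^-$, multiplication by
$\widehat\KK$ on either side, and ${}^t$. Put $N(y,x)=\jmath(yx)$ and
$N_\beta=K\diamond N(b_-,b_+)$.

\begin{lemma}\label{lem:N}
For homogeneous $x\in U^+$ and $y\in U^-$,
\begin{align}
E_iN(y,x)&=N(y,E_ix)+s_+(q_i^{-1}-q_i)q_i^{w_i(x)/2}K_{+i}\diamond N(\partial_iy,x),
\label{eq:left}\\
N(y,x)E_i&=N(y,xE_i)+s_-(q_i^{-1}-q_i)q_i^{w_i(x)/2}K_{-i}\diamond N(\partial_i^{op}y,x).
\label{eq:right}
\end{align}
Moreover, $N(y,x)^t=N(x^t,y^t)$ and $N(y,x)^*=N(y^*,x^*)$, where the last element
is formed in $\hU_{(s_-,s_+)}$.
\end{lemma}
\begin{proof}
Formula \eqref{eq:left} is the image under $\jmath$ of an identity in
$\hU_{(s_+,0)}$ that follows from \eqref{eq:comm}.

For \eqref{eq:right}, let $\sigma$ be the automorphism of $\hU_{(s_+,0)}$ given by
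$E_j\mapsto E_j$, $F_j\mapsto q_i^{a_{ij}}F_j$,
$K_{\pm j}\mapsto q_i^{\pm a_{ij}}K_{\pm j}$. Define $\vartheta$ on $U^-$ by
$\vartheta(y)K_{-i}=K_{-i}\diamond\partial_i^{op}y$. Then
$\vartheta(F_j)=\delta_{ij}$ and
$\vartheta(uu')=\vartheta(u)\sigma(u')+u\vartheta(u')$. Setting
$\vartheta(E_j)=\vartheta(K_{\pm j})=0$ respects the remaining defining
relations, so $\vartheta$ extends to $\hU_{(s_+,0)}$ by this rule. Checking on
$u=Kxy$ with \eqref{eq:comm}, we get
\[
\jmath(u)E_i=\jmath\big(uE_i+s_-(q_i^{-1}-q_i)\vartheta(u)K_{-i}\big)
\]
for all $u$. For $u=yx$ we have
$\vartheta(u)K_{-i}=\vartheta(y)xK_{-i}
=q_i^{w_i(x)/2}K_{-i}\diamond(\partial_i^{op}(y)x)$, which gives \eqref{eq:right}.

The claim about ${}^t$ is clear. Finally, \eqref{eq:left} and $N(y,1)=y$
determine $N$. The map $(y,x)\mapsto N(y^*,x^*)^*$ satisfies both conditions, by
\eqref{eq:right} in $\hU_{(s_-,s_+)}$.
\end{proof}

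\subsection{Proofs of Theorems \ref{thm:main}(a) and \ref{thm:star}}\label{ss:LL}
Partial fractions give $R=qR_+\oplus\overline\QQ\oplus\overline{qR_+}$. Hence
$p\mapsto p-\bar p$ is a bijection from $qR_+$ onto $\{f\in R:\bar f=-f\}$. This
is the only property of the coefficients used in the proof of Lusztig's Lemma
\cite[Lemma 24.2.1]{L}. So that lemma holds with $(R,qR_+)$ in place of
$(\ZZ[q^{\pm1}],q\ZZ[q])$.

The bar involution interchanges the bases $\{K\diamond(b_-b_+)\}$ and
$\{K\diamond(b_+b_-)\}$ of $\hU_s$. By \eqref{eq:straight} for $s$ and for
$(s_+,0)$, and by Lemma~\ref{lem:poles}, the transition matrices between these
two bases and $\{N_\beta\}$ are unitriangular over $R$. Thus
$\overline{N_\beta}\in N_\beta+\sum_{\beta'\succ\beta}RN_{\beta'}$, and in every
$\hU_s$ we obtain a basis of bar-invariant elements
\[
G_\beta\in N_\beta+\sum_{\beta'\succ\beta}qR_+N_{\beta'}.
\]
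A bar-invariant element of $\sum_{\beta'}qR_+N_{\beta'}$ is zero, as one sees
from a minimal term. This proves uniqueness.

Put $\beta^t=(K,b_+^t,b_-^t)$ and $\beta^*=(K^*,b_-^*,b_+^*)$. Uniqueness and
Lemma~\ref{lem:N} give
\begin{equation}\label{eq:sym}
G_\beta=K\diamond G_{(1,b_-,b_+)},\qquad G_\beta^t=G_{\beta^t},\qquad
G_\beta^*=G_{\beta^*},
\end{equation}
with $s_\pm$ interchanged in the last formula. Uniqueness also shows that for
$\alpha_-=0$ the image of $G_\beta\in\hU$ in $\widehat\HH$ is the element
$G_\beta$ of $\hU_{(1,0)}$.

Let $\iota:\HH\to U$ fix the products $K_{0,\alpha}yx$, so that
$\overline{\iota(u)}=\jmath(\bar u)$. By \cite[Theorem 1.5]{BG},
$b_-\bullet b_+-\iota(b_-\circ b_+)$ is a $q^{-1}\ZZ[q^{-1}]$-combination of
elements $K'\diamond\iota(b'_-\circ b'_+)$ with $K'\ne1$. Apply the bar
involution, and then expand the elements $b'_-\circ b'_+$ by
\cite[Theorem 1.3]{BG}. The result is
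\begin{equation}\label{eq:D}
D_\beta\in\dd_\beta N_\beta+\sum_{\beta'\succ\beta}q\ZZ[q]\,\dd_{\beta'}N_{\beta'}.
\end{equation}
If $\g$ is semisimple, then all multipliers equal $1$ \cite[Theorem 3.11]{BG}, so
$D_\beta=G_\beta$. This proves Theorem~\ref{thm:main}(a).

For any $\g$, the minimal term argument shows that \eqref{eq:D} and
bar-invariance determine $D_\beta$. The anti-linear automorphism
$u\mapsto\bar u^*$ shows that $c_{\beta^*\beta'^*}=\overline{c_{\beta\beta'}}$, so
$\dd_{\beta^*}=\dd_\beta$. Since $N_\beta^*=N_{\beta^*}$, we get
$D_\beta^*=D_{\beta^*}$. This is Theorem~\ref{thm:star}.\qed

\section{Conjugation by a Chevalley generator and proof of Theorem
\ref{thm:main}}\label{sec:conj}

In this section we fix $i$ and $s$. We write $v=q_i$ and drop $i$ from $E_i$,
$F_i$, $K_{\pm i}$, $\partial_i$, $\tp_i$, $\ell_i$ and $w_i$. For $\nu\in\Gamma$
let $r(\nu)$ be the coefficient of $\alpha_i$ in $\nu$, and let
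$h(\nu)=2r(\nu)-\alpha_i^\vee(\nu)$. The function $h$ is additive and
non-negative, and $h(\alpha_i)=0$.

\subsection{The grading}
Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $E$; they are
injective. Each generator $u$ of $\hU_s$ is killed by
$\prod_{n\in S}(\mathsf L-v^{-n}\mathsf R)$ for a finite set $S\subset\ZZ$. Indeed,
for $j\ne i$ we may take
\begin{align*}
S&=\{0\}\ \text{ for }E,\ F_j,&
S&=\{a_{ij},a_{ij}+2,\dots,-a_{ij}\}\ \text{ for }E_j,\\
S&=\{-2,0,2\}\ \text{ for }F,&
S&=\{n(K)\}\ \text{ for }K=K_{\alpha_-,\alpha_+},
\end{align*}
where $n(K)=\alpha_i^\vee(\alpha_+-\alpha_-)$. For $E_j$ this is the Serre
relation. It follows that $E^{k|S|}u\in\hU_sE^k$ and $uE^{k|S|}\in E^k\hU_s$. So
the powers of $E$ form an Ore set, and the localization is a graded algebra
\[
\hU_s[E^{-1}]=\bigoplus_{n\in\ZZ}A_n,\qquad A_n=\{u:Eu=v^{-n}uE\}.
\]
We call $n$ the \emph{$E$-degree}. Let $\deg^+u$ and $\deg^-u$ be the largest and
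the smallest $E$-degree of a non-zero component of $u$.

The bar involution preserves each $A_n$, and ${}^*$ changes the sign of the
$E$-degree. The list above shows that all $E$-degrees of an element of degree
$(\nu_-,\nu_+)$ have the parity of $\alpha_i^\vee(\nu_+)$, and that
$\deg^-\ge-h(\nu)$ on $U^+_\nu$. The element
$C=FE-s_+vK_+-s_-v^{-1}K_-$ commutes with $E$ and $F$, and
\begin{equation}\label{eq:F}
F=s_+vK_+E^{-1}+CE^{-1}+s_-v^{-1}K_-E^{-1}\in A_2\oplus A_0\oplus A_{-2}.
\end{equation}

\begin{lemma}\label{lem:deg}
Let $x\in U^+$ and $y\in U^-$ be non-zero and homogeneous, with $\partial x=0$
and $s_+\partial y=0$. Then
\[
\deg^+x=-w(x),\qquad \deg^+y\le0,\qquad \deg^+N(y,x)\le-w(x).
\]
\end{lemma}
\begin{proof}
The $E$-degrees of $x$ do not depend on $s$, so we compute them for $s=(1,0)$.
There $x$ commutes with $F$. By \eqref{eq:F}, its top component $x'\in A_n$
commutes with $K_+E^{-1}$. Since $K_+E^{-1}x'=v^{n+w(x)}x'K_+E^{-1}$, we get
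$n=-w(x)$.

Next, $[E,y]$ is a multiple of $K_-\partial^{op}y$, and $\partial^{op}y$ is again
killed by $s_+\partial$. By induction on the height, $\deg^+[E,y]\le-2$. As
$[E,\cdot\,]$ preserves $E$-degrees and is injective on $A_n$ for $n\ne0$, we get
$\deg^+y\le0$.

Let $X$ and $Y$ be the spans of the images of $x$ and $y$ under all monomials in
the $\partial_j^{op}$, $j\in I$. They are killed by $\partial$ and $s_+\partial$,
respectively. Induction with \eqref{eq:right} gives
$N(y,x)\in\sum_{\alpha}K_{\alpha,0}YU^+$. Using ${}^t$, we also get
$N(y,x)\in\sum_\alpha K_{\alpha,0}U^-X$. By the triangular decomposition,
$N(y,x)$ is a sum of terms $K_{\alpha,0}y'x'$ with $y'\in Y$, $x'\in X$ and
$|x'|=|x|-\alpha$. Each has $\deg^+\le-\alpha_i^\vee(\alpha)-w(x')=-w(x)$.
\end{proof}

\begin{lemma}\label{lem:stable}
Every $b\in\BB_+$ of degree $\nu$ has $\ell(b)\ge r(\nu)-h(\nu)$. If
$r(\nu)\ge h(\nu)$, then $EU^+_\nu=U^+_{\nu+\alpha_i}=U^+_\nu E$. In this case
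$U^+_\nu$ is graded by the $E$-degree, and its $E$-degrees, with multiplicities,
are the numbers $2\ell(b)-w(b)$ for $b\in\BB_+\cap U_\nu^+$.
\end{lemma}
\begin{proof}
If $0\ne x\in U_\nu^+\cap\ker\partial$, then
$h(\nu)-2r(\nu)=\deg^+x\ge-h(\nu)$, so $r(\nu)\le h(\nu)$. With
\eqref{eq:string} and ${}^*$, this gives the first two claims. By
Lemma~\ref{lem:deg}, every non-zero element of the $n$th summand of
$U^+_\nu=\bigoplus_nE^n(\ker\partial)_{\nu-n\alpha_i}$ has
$\deg^+=2n-\alpha_i^\vee(\nu)$. These numbers are distinct, and the last claim
follows.
\end{proof}

\subsection{An adapted basis}
For $\beta=(K,b_-,b_+)$ put
\begin{align*}
n^+(\beta)&=n(K)-w(b_+)+2\max(s_+\ell(b_-),\ell(b_+)),\\
n^-(\beta)&=n(K)+w(b_+)-2\max(s_-\ell(b_-^*),\ell(b_+^*)),\\
\tau\beta&=
\begin{cases}
(KK_+,\tp b_-,b_+),&s_+\ell(b_-)>\ell(b_+),\\
(K,b_-,\tp^{-1}b_+),&\text{otherwise}.
\end{cases}
\end{align*}
The map $\tau$ is injective and preserves $n^+$.

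Given $\beta$, let $m=s_+\ell(b_-)$, $n=\ell(b_+)$, $k=\min(m,n)$,
$y=\tp^mb_-$ and $x=\tp^nb_+$. In $\hU_{(s_+,0)}$ the element $y$ commutes with
$E$, and $x$ commutes with $F$. In that algebra set
$F^m\circ E^n=F^{m-k}C^kE^{n-k}$, and define
\[
P_\beta=v^{(mw(y)-nw(x))/2}\,K\diamond\jmath\big(y\,(F^m\circ E^n)\,x\big).
\]
By \cite[Lemma 4.1]{BG} and its proof,
$F^m\circ E^n=\sum_{j=0}^kc_jK_+^j\diamond(F^{m-j}E^{n-j})$ with $c_0=1$ and
$c_j\in v\ZZ[v]$ for $j>0$. Since $y_{[m]}=v^{mw(y)/2}yF^m$, this gives
\[
P_\beta=\sum_{j=0}^kc_j\,KK_+^j\diamond N(y_{[m-j]},x_{[n-j]}).
\]
By \eqref{eq:string}, therefore,
\begin{equation}\label{eq:PN}
P_\beta\in N_\beta+\sum q\ZZ[q]N_{\beta'}.
\end{equation}
Here either $\beta'\succ\beta$, or $\beta'$ has the same degree and the same $K$
as $\beta$ and a smaller value of $\ell(b_-)+\ell(b_+)$. This defines a
refinement of $\succ$, for which the bases $\{P_\beta\}$ and $\{N_\beta\}$ are
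unitriangularly related.

If $m\le n$, then $E\,(F^m\circ E^n)=F^m\circ E^{n+1}$. If $m>n$, then $s_+=1$,
and the relation $EF=C+v^{-1}K_+$ in $\hU_{(1,0)}$ adds the term
$v^{n-m}K_+\diamond(F^{m-1}\circ E^n)$. Consequently,
\begin{equation}\label{eq:EP}
v^{n^+(\beta)/2}EP_\beta=
\begin{cases}
P_{\tau\beta},&m\le n,\\
P_{\tau\beta}+v^{m-n}P_{(K,b_-,\tp^{-1}b_+)},&m>n.
\end{cases}
\end{equation}
The index of the extra term has $n^+=n^+(\beta)-2$.

\begin{proposition}\label{prop:P}
For each $d\in\ZZ$, the $P_\beta$ with $n^+(\beta)\le d$ form a basis of
\[
\FF_d:=\{u\in\hU_s:\deg^+u\le d\}.
\]
\end{proposition}
\begin{proof}
Let $\FF'_d$ be their span. We first show that $\FF'_d\subset\FF_d$. With the
notation above, put $u_j=\jmath(yC^jx)$ and $d_0=-w(x)$. We claim that
$\deg^+u_j\le d_0$ for $0\le j\le k$. For $j=0$ this is Lemma~\ref{lem:deg}. If
$k>0$, then $s_+=1$ and
\[
u_{j+1}=Eu_jF-v^{w(x)-1}u_jK_+.
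\]
Let $u'$ be the component of $u_j$ in $A_{d_0}$. By \eqref{eq:F}, the component
of $Eu_jF$ in $A_{d_0+2}$ is $vEu'K_+E^{-1}=v^{w(x)-1}u'K_+$, and it cancels.
There is no component in $A_{d_0+1}$, by parity. This proves the claim. Since
$P_\beta$ is a multiple of $KE^{n-k}u_kF^{m-k}$, we get
$\deg^+P_\beta\le n(K)+d_0+2(m-k)=n^+(\beta)$.

Both filtrations are compatible with the grading by $\ZZ\Gamma\oplus\ZZ\Gamma$,
and multiplication by $K$ shifts both by $n(K)$. By \eqref{eq:EP}, left
multiplication by $E$ preserves $\FF'_d$ and is injective on $\FF'_d/\FF'_{d-1}$.
It also preserves $\FF_d$. So it suffices to compare the filtrations on the
component $W$ of $U_s$ of degree $(\nu_-,\nu_++M\alpha_i)$, where $\nu_\pm$ are
fixed and $M$ is large.

The space $W$ is a finite direct sum of spaces $KU^-_{\nu'}U^+_\nu$ with $r(\nu)$
large. By Lemma~\ref{lem:stable}, $WE$ is the whole next component, so $W$ is
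stable under conjugation by $E$. By \eqref{eq:comm}, this conjugation sends
$Kyx$ to $v^{-n(K)}Ky(ExE^{-1})$ plus terms in which $K$ is replaced by $KK_\pm$.
So the $E$-degrees of $W$, with multiplicities, are the numbers
$n(K)+2\ell(b_+)-w(b_+)$, taken over the indices $\beta$ belonging to $W$. For
large $M$ all these indices have $\ell(b_+)\ge\ell(b_-)$, so the numbers are the
$n^+(\beta)$. Thus $W\cap\FF_d$ and $W\cap\FF'_d$ have the same dimension.
\end{proof}

\begin{proposition}\label{prop:lead}
The $G_\beta$ with $n^+(\beta)\le d$ form a basis of $\FF_d$. If $n^+(\beta)=d$,
then
\[
v^{d/2}EG_\beta\equiv G_{\tau\beta}\equiv v^{-d/2}G_\beta E\pmod{\FF_{d-1}}.
\]
Likewise, the $G_\beta$ with $n^-(\beta)\ge d$ form a basis of
$\{\deg^-\ge d\}$. If $n^-(\beta)=d$, then the same congruences hold modulo
$\{\deg^->d\}$ with $\tau\beta$ replaced by $(\tau\beta^*)^*$, where $\tau$ is
now formed for $(s_-,s_+)$.
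\end{proposition}
\begin{proof}
By \eqref{eq:PN}, the matrix of the bar involution in the basis $\{P_\beta\}$ is
unitriangular over $R$ for the refined order. The subspace $\FF_d$ is bar-stable
and is spanned by part of this basis. So for $n^+(\beta)\le d$, Lusztig's Lemma
applied inside $\FF_d$ gives a bar-invariant element of
\[
P_\beta+\sum_{n^+(\beta')\le d}qR_+P_{\beta'}.
\]
By \eqref{eq:PN} and uniqueness, it is $G_\beta$. Hence the $G_\beta$ and the
$P_\beta$ with $n^+(\beta)\le d$ span the same $R_+$-module. This proves the
first claim.

On $\FF_d/\FF_{d-1}$ the operators $v^{d/2}\mathsf L$ and $v^{-d/2}\mathsf R$
coincide, so they commute with the bar involution. By \eqref{eq:EP} they send the
class of $P_\beta$ to that of $P_{\tau\beta}$. Therefore the class of
$v^{d/2}EG_\beta-G_{\tau\beta}$ is bar-invariant and is a $qR_+$-combination of
the classes of the $G_{\beta'}$ with $n^+(\beta')=d$. It must vanish.

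The remaining claims follow by applying ${}^*$ and \eqref{eq:sym}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)--(d)}\label{ss:perfect}
From now on $s_+=1$. The cases $s_-=1$ and $s_-=0$ give the statements for $\hU$
and for $\widehat\HH\subset\hU_{(1,0)}$, respectively.

\smallskip\noindent(b) We have $n^+(\beta)=2\varepsilon_i(\beta)$ and
$G_{\tau\beta}K_+^{-1}=v^{1+w(\beta)/2}G_{\tilde e_i\beta}$. So the first formula
follows from Proposition~\ref{prop:lead}. For the second, apply that proposition
to $\beta^t$ and transpose, using $n^+(\beta^t)=2\varphi_i(\beta)-w(\beta)$ and
$(\tau\beta^t)^t=\tilde f_i\beta$.

\smallskip\noindent(c) For $\kappa\in\{0,1\}$ consider the operator
\[
e(u)=(Eu-v^{-\kappa w(u)}uE)K_+^{\kappa-1}.
\]
For $\kappa=0$ it is $e_i$. For $\kappa=1$ it is $u\mapsto f_i(u^t)^t$, up to a
non-zero scalar on each homogeneous component. By \eqref{eq:sym}, it is enough to
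construct for $e$ a function $\xi(u)$ that depends only on which $G_\beta$ occur
in $u$.

Say that a homogeneous $u\in A_n$ has \emph{level} $n-\kappa w(u)$. On such an
element, $e(u)$ is a multiple of $uEK_+^{\kappa-1}$, whose level is smaller by
$2$. The multiple is zero exactly when $u$ has level $0$. So $\ker e^{N+1}$
consists of the vectors whose levels all lie in $\{0,2,\dots,2N\}$.

The extreme levels of $G_\beta$ are $m^\pm(\beta)=n^\pm(\beta)-\kappa w(\beta)$.
Call $\beta$ \emph{nilpotent} if $m^-(\beta)\in2\ZZ_{\ge0}$. By
Proposition~\ref{prop:lead} and parity,
\begin{equation}\label{eq:ker}
\ker e^{N+1}=\operatorname{span}\{G_\beta:\beta\text{ nilpotent},\ m^+(\beta)\le2N\}.
\end{equation}
The same proposition shows that every term $G_{\beta'}$ of $eG_\beta$ satisfies
\[
m^-(\beta)-2\le m^-(\beta')\le m^+(\beta')\le m^+(\beta)-2 .
\]
If $m^\pm(\beta)\ne0$, then exactly one term, with index $\beta^\pm$, has
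$m^\pm(\beta^\pm)=m^\pm(\beta)-2$. Both maps $\beta\mapsto\beta^\pm$ are
injective.

Put $H(\beta)=h(|b_-|)+2h(|b_+|)$. By triangularity, every term of $eG_\beta$ has
$|b'_-|\le|b_-|$ and $|b'_+|\le|b_+|+\alpha_i$. So $H(\beta')\le H(\beta)$, and
equality holds for $\beta'=\beta^\pm$. We claim that
\begin{equation}\label{eq:width}
m^+(\beta)>m^-(\beta)\quad\Longrightarrow\quad
\tfrac12(m^+(\beta)-m^-(\beta))+w(\beta)\le H(\beta).
\end{equation}
Write $r_\pm=r(|b_\pm|)$. Since $\ell(b_\pm),\ell(b^*_\pm)\le r_\pm$, the left
side of the last inequality is at most $2\max(0,r_+-r_-)+h(|b_-|)$. So we may
assume that $r_+-r_-\ge h(|b_+|)$. Lemma~\ref{lem:stable} then gives
$\ell(b_+),\ell(b_+^*)\ge r_-$. As $b_+=G_{(1,1,b_+)}$, it follows that
$m^+(\beta)-m^-(\beta)=\deg^+b_+-\deg^-b_+$. But $U^+_{|b_+|}$ is graded by the
$E$-degree, and its dual canonical basis is adapted to both the ascending and the
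descending filtration. So each element of this basis has a single $E$-degree, and
$m^+(\beta)=m^-(\beta)$. This proves \eqref{eq:width}.

Now define
\[
\xi(G_\beta)=
\begin{cases}
\frac12m^+(\beta),&\beta\text{ nilpotent},\\
\lfloor-\frac12m^-(\beta)\rfloor-w(\beta)+H(\beta),&\text{otherwise}.
\end{cases}
\]
Suppose that $\beta$ is nilpotent. If $m^+(\beta)=0$, then $eG_\beta=0$.
Otherwise all terms of $eG_\beta$ are nilpotent by \eqref{eq:ker}, and
$G_{\beta^+}$ is the required leading term.

Suppose that $\beta$ is not nilpotent. Then $m^-(\beta)\ne0$, the index $\beta^-$
is not nilpotent, and $\xi(G_{\beta^-})=\xi(G_\beta)-1$. Any other non-nilpotent
term has $m^-(\beta')\ge m^-(\beta)$, so $\xi(G_{\beta'})\le\xi(G_\beta)-2$. If a
nilpotent term $G_{\beta'}$ occurs, then the levels of $G_\beta$ are even and
$m^-(\beta)<0<m^+(\beta)$. By \eqref{eq:width},
\[
\xi(G_{\beta'})\le\tfrac12m^+(\beta)-1\le
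\tfrac12m^-(\beta)-w(\beta)+H(\beta)-1<\xi(G_\beta)-1 .
\]
So $G_{\beta^-}$ is the required leading term. The leading term map preserves
each of the two classes of indices and is injective on each, so it is injective.

For an arbitrary $u\ne0$, let $\xi(u)$ be the maximum of $\xi$ over the
non-nilpotent terms of $u$ if there are any, and over all its terms otherwise.
Leading terms with maximal $\xi$ cannot cancel, and $e$ preserves the span of the
nilpotent elements. Hence $\xi(eu)=\xi(u)-1$ whenever $eu\ne0$. By
\eqref{eq:ker}, $\xi$ vanishes on $\ker e$. This proves (c).

\smallskip\noindent(d) The Galois group acts on $\hU_s$ through the coefficients.
It fixes the $N_\beta$, commutes with the three anti-involutions and preserves
$E$-degrees. So the averaged elements are bar-invariant, are unitriangular in the
$N_\beta$, and satisfy \eqref{eq:sym}. They lie in the same filtration steps as
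the $G_\beta$. A dimension count in each space $K\diamond(U_s)_{(\nu_-,\nu_+)}$
shows that they span these steps. The congruences of Proposition~\ref{prop:lead}
survive averaging as well. The proofs of (b) and (c) used nothing else.\qed

\subsection{Proof of Corollary \ref{cor:PW}}
Take $s=(1,1)$. The number $m^-(\beta)$ for $\kappa=0$ and the number
$m^-(\beta^t)$ for $\kappa=1$ are both equal to
$2\alpha_i^\vee(\lambda(\beta))-2\max(\ell_i(b_-^*),\ell_i(b_+^*))$. So the first
assertion follows from \eqref{eq:ker}.

Let $V^\lambda$ be the simple integrable module of lowest weight $-\lambda$,
graded by $\Gamma$. By \cite[Lemma 5.9]{BG}, $\dim V^\lambda_\nu$ is the number
of $b\in\BB_+$ of degree $\nu$ with $\ell_i(b^*)\le\alpha_i^\vee(\lambda)$ for all
$i$. By \cite[Theorem 1.25]{BG}, $(\ad U_q(\g))(K_{0,2\lambda})$ is integrable and
is the image of an explicit map $\Xi$ defined on $V^\lambda\otimes V^\lambda$. The
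formula for $\Xi$ shows that
$\Xi(u\otimes u')\in K_{0,2\lambda-|u'|}U_{(|u|,|u'|)}$. It also shows that the
part of $\Xi(u\otimes u')$ free of the $K_{-j}$ is a non-zero multiple of
$K_{0,2\lambda-|u'|}y(u)x(u')$. Here $y:V^\lambda\to U^-$ and
$x:V^\lambda\to U^+$ are linear maps, injective because $V^\lambda$ is simple.

Consider $W=K_{0,2\mu-\nu_+}U_{(\nu_-,\nu_+)}$. For $\alpha,\alpha'\in\Gamma$ with
$\mu-\alpha$ dominant, it contains the elements $K_{\alpha,\alpha}\Xi(u\otimes u')$,
where $u$ and $u'$ run over bases of $V^{\mu-\alpha}$ in degrees
$\nu_--\alpha-\alpha'$ and $\nu_+-\alpha-\alpha'$. By the previous paragraph all
these elements are linearly independent and integrable. Their number equals the
number of integrable indices belonging to $W$. So they span the integrable part
of $W$. Letting $\nu_\pm$ vary gives the second assertion.\qed

\section{Multipliers in infinite type and proof of Theorem
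\ref{thm:class}}\label{sec:infinite}

By Theorem~\ref{thm:main}(a),(c), condition (i) of Theorem~\ref{thm:class}
implies (ii) and (iii). For the converse, we show that perfectness bounds the
multipliers, and then that the bound fails in infinite type.

\subsection{A bound forced by perfectness}
For $b\in\BB_+$ let $\rho(b)$ be the degree of $\dd_{b^t,b}$ in $q+q^{-1}$.

\begin{lemma}\label{lem:bound}
Suppose that the double canonical basis of $\hU$ or of $\widehat\HH$ is perfect
for $e_i$. Then $\rho(b)<\rho(\tp_ib)+d_i$ for all $b\in\BB_+$ with $\ell_i(b)>0$.
\end{lemma}
\begin{proof}
We write $D_\beta$, $G_\beta$, $N_\beta$ in both algebras. On a vector $u\neq0$
killed by a power of $e_i$, the function $\xi$ must equal
$\max\{n:e_i^nu\ne0\}$. Let $u$ be a combination of such basis elements, and let
$n$ be the largest value of $\xi$ among them. Injectivity of the leading term map
gives $e_i^nu\ne0$. So if $u\in\ker e_i^{N+1}$, then each of its terms lies in
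$\ker e_i^{N+1}$.

Let $K=K_{0,2M\alpha_i-|b|}$, and let $W$ be $K$ times the component of degree
$(|b|,|b|)$ of $U$ or $\HH$. For large $M$ all indices belonging to $W$ are
nilpotent for $e_i$. Two of them are
\[
\beta=(K,b^t,b),\qquad\beta'=(KK_{+i},\tp_ib^t,\tp_ib).
\]
Put $N=\varepsilon_i(\beta)$, so that $\varepsilon_i(\beta')=N+1$. By
\eqref{eq:ker}, $W\cap\ker e_i^{N+1}$ is spanned by the $G_\gamma\in W$ with
$\varepsilon_i(\gamma)\le N$. By the first paragraph it is also spanned by some
of the $D_\gamma$. Since $G_\gamma$ occurs in $D_\gamma$, a dimension count shows
that the two sets of indices agree. Hence $G_{\beta'}$ does not occur in
$D_\beta$.

Formula \eqref{eq:comm} and induction on the height of $x$ give, in $\HH$ and
modulo terms of degree at least $2$ in the $K_{+j}$,
\[
xy-yx\equiv\sum_j(q_j^{-1}-q_j)K_{+j}\diamond(\partial_j(y)\partial_j(x)).
\]
So, with $m=\ell_i(b)$, the coefficient of $N_{\beta'}$ in $\overline{N_\beta}$ is
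$(q_i^{-1}-q_i)(m)_{q_i}^2$. No index lies strictly between $\beta$ and $\beta'$.
Therefore the coefficient of $N_{\beta'}$ in $G_\beta$ is $-q_i^m(m)_{q_i}$, and
its coefficient in $D_\beta$ is $-\dd_\beta q_i^m(m)_{q_i}$. By \eqref{eq:D} the
latter lies in $q\ZZ[q]\dd_{\beta'}$. Comparing lowest exponents, we get
$d_i-\rho(b)>-\rho(\tp_ib)$.
\end{proof}

Assume now that (ii) or (iii) holds and that $\g$ is infinite dimensional. The
multipliers do not change when $I$ is replaced by a subset containing the support
of $|b|$. So it suffices to contradict the inequality of Lemma~\ref{lem:bound}
for an indecomposable Cartan matrix of indefinite or affine type.

\subsection{Indefinite type}
Induction with Lemma~\ref{lem:bound} gives $\rho(b)\le\eta(|b|)$ for all
$b\in\BB_+$. On the other hand, $\dd_{b^t,b}\,(b,b)$ is a Laurent polynomial in
$q^{1/2}$ by \eqref{eq:clear}. By \eqref{eq:orth}, its lowest exponent is
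$-\mathsf n(|b|)-\rho(b)$ and its highest exponent is at most
$\mathsf n(|b|)+\rho(b)$. So $\rho(b)\ge-\mathsf n(|b|)$, and therefore
\[
-\nu\cdot\nu\le6\,\eta(\nu)\qquad\text{for all }\nu\in\Gamma .
\]
In indefinite type there is $\nu\in\Gamma$ with $\nu\cdot\nu<0$
\cite[Theorem 4.3]{Kac}. Large multiples of $\nu$ violate this inequality.

\subsection{Affine type}
Let $\delta$ be the minimal positive imaginary root. Choose the node $0$ as in
\cite[\S2.1]{BN}, so that $\alpha_0$ occurs in $\delta$ with coefficient $1$. Then
$J=I\setminus\{0\}$ is connected of finite type and contains a node $j$ such that
$d_j$ divides every $d_i$.

In each degree $\nu<\delta$, the monomials in divided powers of real root vectors
form a basis of Lusztig's integral form \cite[Theorem 3.13]{BN}. They are
orthogonal, and the inverses of their norms lie in $\ZZ[q^{\pm1}]$
\cite[Proposition 40.2.4]{L}. So $g$ takes values in $\ZZ[q^{\pm1}]$ in these
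degrees, and $\rho(b')=0$ whenever $|b'|<\delta$. It remains to find $b\in\BB_+$
of degree $\delta$ with $\ell_j(b)>0$ and $\rho(b)\ge d_j$.

Let $Z$ be the part of $\bigcap_{i\in J}\ker\partial_i^{op}\subset U^+$ of degree
$1$ in $E_0$. It is spanned by elements of $\BB_+$ and is dual to the
corresponding part of $U^+/\sum_{i\in J}U^+E_i$. By the Serre relations, the
latter is the simple $U_q(\g_J)$-module of highest weight $\delta-\alpha_0$, with
left multiplications by the $E_i$ as lowering operators. This highest weight is a
non-zero dominant element of the root lattice, so the short root $\alpha_j$ is a
weight. Hence multiplication by $E_j$ from degree $\delta-\alpha_j$ to degree
$\delta$ is non-zero. Dually, there is $b\in\BB_+\cap Z_\delta$ with
$\partial_jb\ne0$.

For $i\in J$ put
$\mathsf a_i(x)=(q_i^{w_i(x)/2}E_ix-q_i^{-w_i(x)/2}xE_i)/\la1\ra_{q_i}$. The
operators $\mathsf a_i$ and $\partial_i$ preserve $Z$ and commute with the bar
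involution. For $z\in Z$ we have
$(z,\mathsf a_ix)=q_i^{w_i(x)/2}(\partial_iz,x)$. If
$z_{\mathbf i}=\mathsf a_{i_1}\cdots\mathsf a_{i_n}(E_0)$ has degree $\delta$,
then $\delta\cdot\delta=0$ gives
\[
q^{\mathsf n(\delta)}(z,z_{\mathbf i})=(\partial_{i_n}\cdots\partial_{i_1}z,E_0),
\qquad z\in Z_\delta .
\]
An element of $Z_\delta$ orthogonal to all $z_{\mathbf i}$ is therefore
orthogonal to all words in the $E_i$, so it is zero. Thus the bar-invariant
elements $z_{\mathbf i}$ span $Z_\delta$, and $b$ is a combination of them with
bar-invariant coefficients.

Since $(E_0,E_0)=q_0-q_0^{-1}$, we conclude that $\overline{g(b,b)}=-g(b,b)$. But
$g(b,b)$ takes the value $\pm1$ at $q=0$, so it is not a Laurent polynomial. It
lies in $\QQ(q_j)$. By Lemma~\ref{lem:poles}, applied with $q_j$ in place of $q$,
it has poles at two complex conjugate values of $q_j$. By \eqref{eq:clear},
$\dd_{b^t,b}$ has at least $2d_j$ zeros, so $\rho(b)\ge d_j$. This contradicts
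Lemma~\ref{lem:bound} and proves the equivalence in Theorem~\ref{thm:class}.

\subsection{An example in rank 3}
It remains to prove the last assertion of Theorem~\ref{thm:class}. Let
$I=\{1,2,3\}$, $d_1=d_2=d_3=1$, $a_{12}=-2$, $a_{23}=-1$, $a_{13}=0$. The elements
\[
X_0=\frac{q^{-1}E_2E_1-qE_1E_2}{q^{-2}-q^2},\qquad
X_1=\frac{q^{-1}E_1X_0-qX_0E_1}{q^{-1}-q},\qquad
y=\frac{q^{-1}F_2F_1-qF_1F_2}{q^{-2}-q^2}
\]
belong to $\BB_\pm$ \cite[\S4.3]{BG}. Let $x_k=T_3(X_k)$, where the braid
symmetry $T_3$ fixes $E_1$ and sends $E_2$ to
$(q^{1/2}E_2E_3-q^{-1/2}E_3E_2)/(q-q^{-1})$. By \cite[Proposition 5.14]{BG},
$x_0,x_1\in\BB_+$. The Serre relation says that $[E_1,x_1]=0$, and the Leibniz
rule gives
\begin{gather*}
\partial_1x_0=\partial_2x_0=\partial_2x_1=0,\qquad\partial_1x_1=x_0,\qquad
\partial_1y=F_2,\\
\partial_2^{op}x_1=0,\qquad\partial_2^{op}\partial_1^{op}x_1=E_1E_3 .
\end{gather*}

By \eqref{eq:comm}, $\dd_{b_-,b_+}=1$ whenever $b_-$ is $1$ or a generator. In
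the expansion \eqref{eq:straight} of $x_1y$, the terms linear in the $K_{\pm i}$
have integral coefficients. The quadratic terms have coefficients in
$\la1\ra_q^2\la2\ra_q^{-1}\ZZ[q^{\pm1}]$. The coefficient of
$K_{-1}K_{-2}\diamond E_1E_3$ is $\la1\ra_q/(2)_q$, up to a sign and a power of
$q$. Hence $\dd_{y,x_1}=(2)_q$.

In $\HH$ the element $x_0$ commutes with $F_1$ and $F_2$. So
$c=K_{+1}\diamond(F_2x_0)$ and a non-zero multiple $b$ of $K_{+1}\diamond(yx_0)$
belong to the double canonical basis. Since $x_1y=yx_1+(q^{-1}-q)c$, so does
\[
c'=y\circ x_1=(2)_q\,yx_1-q^2c .
\]
Using $[E_1,y]=(q^{-1}-q)K_{+1}\diamond F_2$ and the definition of $X_1$, we find
\begin{gather*}
e_1\big(K_{+1}\diamond(yx_0)\big)=(1-q^2)(yx_1+q^{-1}c)
=\frac{1-q^2}{(2)_q}\,\big(c'+(3)_q\,c\big),\\
[E_1,c]=[E_1,c']=(q^{-1}-q)K_{+1}\diamond(F_2x_1)\ne0 .
\end{gather*}
The second line forces $\xi(c)=\xi(c')$ for any function with
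$\xi(e_1u)=\xi(u)-1$. By the first line, $e_1(b)$ then has no leading term. So
the double canonical basis of $\widehat\HH$ is not weakly perfect.\qed

\end{document}
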